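\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sI}{\mathsf{I}}
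\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ep}{\epsilon}

\title{Khovanov homology of twist families: failure of evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Jones polynomial depends on the number of full twists in a diagram as a finite sum of geometric progressions.
In many families the Khovanov polynomial obeys similar evolution formulas, once the space of twist parameters is cut into finitely many chambers.
We show that this fails in general.
To leading order, we express a diagonal of the Khovanov homology of certain twist families through sections of a line bundle.
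This produces a one-parameter family of knots whose Betti numbers have a wall of irrational slope and whose Khovanov polynomials satisfy no linear recurrence.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In \cite{Jones} Jones wrote the polynomial of a closed braid as a combination of characters of the Hecke algebra.
The full twist acts in each irreducible representation by a monomial, so the Jones polynomial depends on the number of full twists as a finite sum of geometric progressions.
Under the name of the {\it evolution method} \cite{MMM} this became a standard tool for computing knot polynomials.
In this paper we decide whether the method extends to the Poincar\'e polynomial \(\Kh(L)\in\ZZ[q^{\pm1},t^{\pm1}]\) of the rational Khovanov homology \cite{Kh00}.

Fix a link diagram with \(s\) disjoint boxes, each crossed by several parallel strands.
For \(\vec n\in\ZZ^s\) let \(L(\vec n)\) be the link with \(n_i\) full twists in the \(i\)-th box. We call these links a {\it twist family}.
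An {\it evolution formula} is a finite sum
\begin{equation}\label{eq:evol}
\sum_i c_i(\vec n)\,\lambda_{i1}^{n_1}\cdots\lambda_{is}^{n_s},\qquad c_i\in\CC(q,t)[n_1,\dots,n_s],
\end{equation}
in which every eigenvalue \(\lambda_{il}\) is a nonzero constant times a monomial in \(q,t\).

Anokhina and Morozov \cite{AM} studied such formulas for torus knots and found that positive and negative twists require different coefficients.
Dunin-Barkowski, Popolitov and Popolitova \cite{DPP} proved that for the double braid family the plane of parameters splits into four chambers and two points, with an evolution formula in each chamber.
More complicated chambers and additional eigenvalues were found for pretzel knots \cite{AMP19}, see also \cite{Man}, and for satellites \cite{AMP21,ALM}.
For general diagrams there are stabilization theorems \cite{Wat,Roz,Wil}, which describe the two ends of a long twist.

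Whether Khovanov polynomials evolve when a braid on any number of strands is inserted in an arbitrary diagram is asked in the introduction of \cite{DPP} and left open there.
We use the following deliberately weak formulation, which allows chambers of any shape.

\smallskip
{\bf Question:} Given a twist family, is \(\ZZ^s\) a finite union of subsets on each of which \(\Kh(L(\vec n))\) is given by an evolution formula?
\smallskip

Our main result says that the answer is negative. We denote by \(\supp(F)\subset\ZZ^2\) the set of exponents of a Laurent polynomial \(F(q,t)\).
All statements below hold for both reduced and unreduced homology.

\begin{theorem}\label{thm:main}
There are a twist family with boxes on two and four strands, a vector \(\vec n\), and a point \(\xi\in\QQ(\sqrt5)^2\setminus\QQ^2\) such that the links \(L_m=L(m\vec n)\) are knots and
\[
\lim_{m\to+\infty}\frac1m\,\mathrm{dist}\Bigl(m\xi,\ \supp\bigl(D\cdot\Kh(L_m)\bigr)\Bigr)=0
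\]
for every nonzero \(D\in\CC[q^{\pm1},t^{\pm1}]\).
\end{theorem}

After its denominators are cleared, an evolution formula in \(m\) has monomials only near finitely many rational rays. This leads to

\begin{corollary}\label{cor:main}
For the knots \(L_m\), \(m\ge1\), of theorem~\ref{thm:main}:
\begin{enumerate}
\item Every evolution formula agrees with \(\Kh(L_m)\) for only finitely many \(m\). In particular, the answer to the question is negative.
\item On no arithmetic progression does \(\Kh(L_m)\) eventually satisfy a linear recurrence whose coefficients are independent of \(m\) and lie in a field containing \(\QQ(q,t)\).
In particular, the series \(\sum_m\Kh(L_m)z^m\) is not rational.
\end{enumerate}
\end{corollary}

The proof treats twists as line bundles. For the triply graded homology this technique is due to Gorsky, Negu\c t and Rasmussen \cite{GNR} and to Oblomkov and Rozansky \cite{OR}.
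We need a version for Khovanov homology of their two strand computation on \(\PP^1\), and we prove it directly.

We apply it to the families \(L_m\) attached to certain weighted plane graphs, the {\it admissible networks} of sections~\ref{sec:networks} and~\ref{sec:admissible}.
Such a network comes with a rational vector space \(Z\), vectors \(\one_\omega\in Z\) and integers \(d_\omega\) indexed by a finite set \(\Omega\), and a positive integer \(K\).
For a polynomial \(f\) on \(Z\) let \(\deg_\omega f\) be the degree of \(f(z+s\one_\omega)\) in \(s\), and put
\[
\calV_m=\{f\in\QQ[Z]\ :\ \deg_\omega f\le md_\omega\ \text{ for all }\omega\in\Omega\}.
\]
Let \(\dim_\zeta\calV_m\) be the Hilbert series of this graded space.
We multiply \(\Kh(L_m)\) by a monomial specified in section~\ref{sec:admissible} and split the result into diagonals:
\[
\calP_m=\sum_{\delta\in\frac12\ZZ}t^\delta\,\calP_{m,\delta}(\zeta),\qquad \zeta=q^4t^2 .
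\]
Finally, for \(F=\sum_j f_j\zeta^j\) we set \(\|F\|_m=\sum_{j\le(K-1)m}|f_j|\).

\begin{theorem}\label{thm:sections}
For an admissible network with \(\dim Z=g\) there are \(\delta_1\le\delta_0\) and a nonzero \(\rho\in\ZZ_{\ge0}[\zeta^{\pm1/4}]\) such that for large \(m\)
\begin{gather*}
\|\calP_{m,\delta}\|_m=0\quad\text{if }\delta<\delta_1,\qquad\qquad
\|\calP_{m,\delta}\|_m=O(m^{g-1})\quad\text{if }\delta<\delta_0,\\
\|\calP_{m,\delta_0}-\rho\cdot\dim_\zeta\calV_m\|_m=O(m^{g-1}).
\end{gather*}
\end{theorem}

Spaces like \(\calV_m\) are the graded pieces of Nagata's rings of invariants \cite{Nag,Muk}; they consist of sections of line bundles on blow-ups of projective spaces.
It is known since Cutkosky's example \cite{Cut} that asymptotic invariants of line bundles can be irrational. Our irrationality comes from ten points on a cuspidal cubic.

Section~\ref{sec:twists} contains the facts on twist complexes that we need.
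Theorem~\ref{thm:sections} is proved in sections~\ref{sec:sheaves} and~\ref{sec:homology}.
In section~\ref{sec:explicit} we construct the network, and in section~\ref{sec:failure} we prove theorem~\ref{thm:main} and its corollary.
The four strand boxes are essential for our argument, and we do not settle the question for families that have only two strand boxes.

\section{Twist complexes and projectors}
\label{sec:twists}

\subsection{Conventions}

We work over \(\QQ\) with complexes of crossingless diagrams and dotted cobordisms \cite{BN05}, and we use Gaussian elimination \cite{BN07} freely.
The Frobenius algebra is \(\sA=\QQ[x]/(x^2)\). We also use its deformation \(\sA_\tau=\QQ[\tau][x]/(x^2-\tau)\).
Degrees are written as monomials: the differential, \(x\) and \(\tau\) have degrees \(t\), \(q^{-2}\) and \(q^{-4}\).
In the reduced theory we set \(x=0\) on the circle through a base point.

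Every degree can be written as \(t^\delta\zeta^j\) with \(\delta\in\frac12\ZZ\), \(j\in\frac14\ZZ\); the homological degree is then \(\delta+2j\).
We call \(j\) the {\it weight}. The differential raises \(\delta\) by one and preserves the weight.

\subsection{Two strand twists}
\label{sec:two}

Let \(\sI\) be the identity diagram on two strands and let \(\sU\) be the cup-cap diagram. Denote by \(x',x''\) the dots on the top and bottom arcs of \(\sU\).
Up to a shift, the complex of \(a\) half twists of a suitable handedness is homotopy equivalent to
\[
\sT_a=
\begin{cases}
\ \underline{\sU}\to q^2\sU\to\dots\to q^{2a-2}\sU\to q^{2a-1}\sI,& a>0,\\
\ \underline{q^{-1}\sI},&a=0,\\
\ q^{2a-1}\sI\to q^{2a}\sU\to\dots\to q^{-4}\sU\to\underline{q^{-2}\sU},& a<0,
\end{cases}
\]
see \cite{Kh00,BN07}. The underlined term has homological degree zero. The arrow next to \(\sI\) is the saddle.
Moving away from it, the arrows are alternately \(x'-x''\) and \(x'+x''\).

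Fix \(\ep\in\{0,1\}\). There are two chain maps
\[
\iota:\zeta\,\sT_\ep\to\sT_{\ep+2},\qquad \kappa:\sT_\ep\to\sT_{\ep+2}.
\]
The first identifies its source with the subcomplex formed by all terms except the first two. The second is the identity on \(\sU\) and the saddle on \(\sI\).
It is a chain map because the composite of saddles \(\sU\to\sI\to\sU\) is \(x'+x''\), while \(x'-x''\) annihilates the saddle.
These are the two eigenmaps of the full twist in the sense of Elias and Hogancamp \cite{EH}.

Let \(u\) be a coordinate of degree \(\zeta\) on \(\PP^1\), and let \(\calO(k)\) be the sheaf of functions with a pole of order at most \(k\) at \(u=\infty\). We define
\[
\calT_\ep=\Cone\Bigl(\zeta\,\sT_\ep\otimes\calO(-2)\xrightarrow{\ \iota-u\kappa\ }\sT_{\ep+2}\otimes\calO(-1)\Bigr).
\]
We need two more complexes. The first is
\[
\sQ=(\sU\oplus tq^2\sU)\otimes\QQ[u].
\]
Its differential is \(x'-(-1)^\ep x''\) from the first summand to the second, and \(u(x'+(-1)^\ep x'')\) in the opposite direction.
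The second is the complex
\[
\sP=\bigl[\,\sI\to\sU\xrightarrow{\,x'-x''\,}\sU\to\sI\,\bigr]
\]
from \cite{Hog}, whose outer arrows are saddles; we omit its shifts.
Capping \(\sP\) on either side gives the split exact sequence \(\sA\to\sA\otimes\sA\to\sA\otimes\sA\to\sA\) of \(\sA\)-modules, so the capped complex is contractible.

\begin{proposition}\label{prp:P1}
\begin{enumerate}
\item For every \(k\in\ZZ\) the \v Cech complex of \(\calT_\ep\otimes\calO(k)\) for the standard cover of \(\PP^1\) is homotopy equivalent to \(\sT_{2k+\ep}\).
\item On the chart \(u\ne\infty\) there is a \(\QQ[u]\)-linear homotopy equivalence \(\calT_\ep\simeq\sQ\).
\item The fiber of \(\calT_\ep\) at \(u=\infty\) is homotopy equivalent to a shift of \(\sP\).
\end{enumerate}
\end{proposition}

\begin{proof}
For \(k\ge1\) the sheaves \(\calO(k-2)\) and \(\calO(k-1)\) have no first cohomology. Hence the \v Cech complex is equivalent to the cone of
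\[
\iota-u\kappa:\ \bigoplus_{i=0}^{k-2}u^i\,\zeta\sT_\ep\longrightarrow\bigoplus_{i=0}^{k-1}u^i\,\sT_{\ep+2}.
\]
Cancel all the components \(\iota\). What remains is \(u^{k-1}\sT_{\ep+2}\) together with the first two terms of each other summand.
The second term of \(u^i\sT_{\ep+2}\) now maps to the first term of \(u^{i+1}\sT_{\ep+2}\) by \(\pm\kappa\iota^{-1}d=\pm(x'+(-1)^\ep x'')\).
There are no other new arrows, since the image of \(\kappa\) lies in the terms that were kept. This complex is \(\sT_{2k+\ep}\).
The same cancellation with \(i\) unbounded proves (2).

For \(k\le0\) the two sheaves have no sections, and we get the shifted cone of the same map with the ranges \(k-1\le i\le-1\) and \(k\le i\le-1\).
For \(k=0\) this is \(\sT_\ep\). For \(k<0\) the cancellation leaves \(u^{k-1}\zeta\sT_\ep\), mapped by \(\kappa\) to a chain of \(2|k|\) copies of \(\sU\).
If \(\ep=0\) this is \(\sT_{2k}\). If \(\ep=1\) we cancel one more identity arrow and get \(\sT_{2k+1}\).

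The fiber at infinity is the cone of \(\kappa\). It equals \(\sP\) for \(\ep=0\) and reduces to \(\sP\) by one cancellation for \(\ep=1\).
\end{proof}

\subsection{Four strand twists}
\label{sec:four}

Let \(H\) be Khovanov's arc algebra on four points \cite{Kh02} and \(H^e=H\otimes H^{\op}\).
The algebra \(H\) is symmetric, so projective and injective bimodules are the same.
A crossingless diagram with four top and four bottom ends defines a bimodule which is projective on each side, and gluing of diagrams corresponds to the tensor product.
We call a diagram {\it split} if none of its arcs joins the top to the bottom.
Sums of shifted split diagrams form the category of finitely generated graded projective bimodules.
Putting a split diagram in a box of a crossingless diagram amounts to tensoring over \(H^e\) with a finite-dimensional module determined by the outside of the box.

Let \(\sB_\bullet\) be a resolution of \(H\) by finitely generated graded projective bimodules, and put
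\[
\sR=\Hom_{H^e}(\sB_\bullet,H^e).
\]
Since \(H\) is symmetric, \(\sR\) is an injective coresolution of a shift of \(H\). We view it as a complex of split diagrams.
It is the Rozansky projector. The next statement is a weak form of Rozansky's approximation theorem, after taking mirror images; see also \cite[Theorem 2.2]{Wil}.

\begin{theorem}[\cite{Roz}]\label{thm:roz}
There is a complex \(\sR'\) homotopy equivalent to \(\sR\) with the following property.
For \(n\ge1\) the complex of \(n\) full twists on four strands, with the handedness of \(\sT_1\), is homotopy equivalent after a shift to a complex which lies in homological degrees \(\ge0\) and coincides with \(\sR'\) in homological degrees \(<n\).
The exponents of the shift are affine functions of \(n\).
\end{theorem}

\subsection{The periodicity operator}
\label{sec:operator}

The complex \(\sQ\) carries the operator \(u\). If we use \(\sA_{\tau'}\) on the top arc of \(\sU\) and \(\sA_{\tau''}\) on the bottom arc, then the formulas for its differential give
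\begin{equation}\label{eq:curvQ}
d^2=(\tau'-\tau'')\,u .
\end{equation}
We define an operator on \(\sR\) by the same property, following Eisenbud's construction \cite{Eis}.

Let \(H_\tau\) be the arc algebra built from \(\sA_\tau\). It is free over \(\QQ[\tau]\).
Therefore we may take for \(\sB_\bullet\) the reduction modulo \(\tau\) of a projective resolution of \(H_\tau\) over \(H_\tau\otimes_{\QQ[\tau]}H_\tau^{\op}\).
Lift the terms and the differential of that resolution to projective modules \(\tilde\sB_\bullet\) over \(H_{\tau'}\otimes_\QQ H_{\tau''}^{\op}\). Then
\begin{equation}\label{eq:curvR}
d^2=(\tau'-\tau'')\,\tilde y
\end{equation}
for a unique map \(\tilde y\), and \(\tilde y\) commutes with \(d\) because \(\tau'-\tau''\) is not a zero divisor.
Dualizing, we get a lift of \(\sR\) that satisfies \eqref{eq:curvR}. At \(\tau'=\tau''=0\) we get a chain endomorphism \(y\) of \(\sR\) of degree \(\zeta\).

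\begin{lemma}\label{lem:fg}
Put \(\sR\) in each of the \(c\) boxes of a closed crossingless diagram. The homology of the resulting complex vanishes for \(\delta\ll0\), and for each \(\delta\) it is finitely generated over \(\QQ[y_1,\dots,y_c]\).
\end{lemma}

\begin{proof}
The complex is \(\Hom(\sB_\bullet^{\otimes c},N)\) for a finite-dimensional graded module \(N\) over \((H^e)^{\otimes c}\).
By a composition series and the K\"unneth formula we may assume that \(c=1\) and \(N=\Hom_\QQ(M',M)\) for simple \(H\)-modules \(M,M'\). The homology is then \(\Ext_H(M',M)\).

Put \(F_\bullet=\tilde\sB_\bullet\otimes_{H_{\tau''}}M'\) and \(\tau=\tau'\). The \(F_i\) are projective \(H_\tau\)-modules, \(d^2=\tau\tilde y\), and \(F_\bullet/\tau F_\bullet\) is a resolution of \(M'\).
The modules \(F_i\oplus F_{i-1}\) with the differential
\[
(a,b)\mapsto(da+\tau b,\,-\tilde ya-db)
\]
form a complex, which maps onto \(F_\bullet/\tau F_\bullet\) with contractible kernel. So it is a projective resolution of \(M'\) over \(H_\tau\).
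Applying \(\Hom(-,M)\) we get a cone of \(y\), and hence an embedding
\[
\Ext_H(M',M)\big/\,y\,\Ext_H(M',M)\hookrightarrow\Ext_{H_\tau}(M',M).
\]
By the graded Nakayama lemma it suffices to show that the right side vanishes for \(\delta\ll0\) and is finite-dimensional for each \(\delta\).

The dot \(x\) at the first boundary point is central in \(H_\tau\), is not a zero divisor, and kills \(M\) and \(M'\).
Thus \(\Ext_{H_\tau}(M',M)\) sits in a long exact sequence with two shifted copies of \(\Ext_{H_\tau/(x)}(M',M)\).
The algebra \(H_\tau/(x)\) has dimension six. It is the path algebra of an oriented cycle of length two, whose arrows are the saddles, modulo the paths of length three.
The \(i\)-th term of the minimal resolution of a simple module over it is indecomposable, and is generated in degree \(\lfloor3i/2\rfloor\) when arrows have degree one.
Up to a fixed shift it contributes to \(\delta=i-\frac12\lfloor3i/2\rfloor\ge i/4\). The claim follows.
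\end{proof}

\section{Sheaves attached to a network}
\label{sec:sheaves}

\subsection{Networks}
\label{sec:networks}

A {\it network} is a connected graph \(\Lambda\) without loops, embedded in the sphere, together with a set of vertices of degree two called {\it gates}.
We require that joining the two faces adjacent to each gate produces a spanning tree on the set of faces. The vertices of \(\Lambda\) are called {\it spins}.

We enlarge \(\Lambda\) to a plane graph \(G\) with the set of edges \(E\).
Put a {\it ground vertex} in every face of \(\Lambda\), and join each spin by a {\it field edge} to the ground vertex of one adjacent face.
If \(v\) is a gate and \(o_1,o_2\) are the ground vertices on its two sides, we also join \(v\) to each \(o_i\) by two edges \(e_i^+,e_i^-\) that bound an empty bigon.
There is an arc from \(o_1\) to \(o_2\) which runs through the first bigon, the vertex \(v\) and the second bigon.
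We choose the labels so that \(e_1^+\) and \(e_2^+\) lie on the same side of it.

A second plane graph \(G'\) is obtained by splitting every gate \(v\) along this arc into two vertices \(v^\pm\), each keeping the edges on its side, and by adding the arc as a {\it gate edge} from \(o_1\) to \(o_2\).
Let \(E'\supset E\) be the set of edges of \(G'\), oriented arbitrarily. The gate edges connect all the ground vertices.

Take a disk in every face of \(G\) and a band across every edge of \(G\). The boundary of this planar surface is our link diagram.
Every band carries a two strand box, which twists the band.
A gate edge crosses four strands, namely the boundaries of the disks in the two bigons, and we put a four strand box there.
Thus each edge of \(G'\) meets the diagram only in its own box, where it separates the top from the bottom. We take the top to be on the left of the edge.
The base point, if there is one, is placed on a disk which does not lie in the bigon of a gate.

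Choose parities \(\ep_e\in\{0,1\}\), \(e\in E\), and give the band \(e\) a number of half twists congruent to \(\ep_e\) modulo two.
The four strand boxes will contain full twists, so the number of components depends only on the parities.
If there are several components, then, since the surface is connected, the two sides of some band lie on different components, and changing the parity of this band merges them.
We fix parities for which the link is a knot.

A {\it potential} is a function \(w\) on the vertices of \(G\), taken modulo constants. Let \(Z\) be the space of potentials and \(g=\dim Z\).
For a set \(S\) of spins we denote by \(\one_S\in Z\) its indicator function, and by \(\partial S\subset E\) the set of edges with exactly one end in \(S\).

\subsection{The complex of sheaves}

Consider the variety
\[
X=(\PP^1)^E\times\Aff^{E'\setminus E}
\]
with coordinates \(u_e\), \(e\in E'\), of weight one. All sheaves on \(X\) below are graded by weights, that is, equivariant for the scaling of these coordinates.
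The variety is the union of the cells
\[
X_I=\{u\ :\ u_e=\infty\text{ exactly for }e\in I\},\qquad I\subset E.
\]
We embed \(Z\) in the open cell \(X_\emptyset\) by \(u_e=w(\text{head of }e)-w(\text{tail of }e)\).
Closures of linear spaces in products of projective lines are studied in \cite{AB}; we need only an elementary description of a part of the closure of \(Z\).

Put \(\calT_{\ep_e}\) in the box of every \(e\in E\), and put \(\sR\) in the box of every gate edge \(e\), with \(u_e\) acting as \(y\).
The result is a complex \(\calF\) of quasi-coherent sheaves on \(X\), with cohomological degree \(\delta\). Denote its cohomology sheaves by \(\calH^\delta\).
As a complex on \((\PP^1)^E\), it has a finite filtration whose factors are line bundles tensored with complexes from lemma~\ref{lem:fg}.
Therefore {\it the sheaves \(\calH^\delta\) are coherent and vanish for \(\delta\ll0\).}

For \(I\subset E\) let \(\sC_I\) be the complex with \(\sP\) in the boxes of \(I\), with \(\sQ\) in the boxes of \(E\setminus I\), and with \(\sR\) in the four strand boxes.
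It is a complex of modules over \(\QQ[X_I]=\QQ[u_e:e\in E'\setminus I]\).
By proposition~\ref{prp:P1}, near \(X_I\) it is quasi-isomorphic, up to a shift, to the iterated cone of the functions \(u_e^{-1}\), \(e\in I\), acting on \(\calF\).
Applying the Nakayama lemma to each cone in turn, we obtain
\begin{equation}\label{eq:supp}
\supp(\calH^\delta)\cap X_I\subset\supp\,\HH(\sC_I).
\end{equation}

All the complexes in the boxes are bounded below and have finitely many terms in each homological degree.
So the filtration of \(\sC_I\) by the homological degree in any set of boxes is finite in each total homological degree.
We may therefore check acyclicity and quasi-isomorphisms after replacing the complexes in these boxes by their individual terms.

\subsection{Local relations}

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item If the ends of some \(e\in I\) are connected in \(G'\setminus I\), then \(\sC_I\) is acyclic.
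\item If exactly one of the edges \(e_1^+,e_1^-\) of some gate lies in \(I\), then \(\sC_I\) is acyclic.
\item For an oriented cycle \(\gamma\) of \(G'\setminus I\) the linear form \(\sum_{e\in\gamma}\pm u_e\) annihilates \(\HH(\sC_I)\). The signs compare the orientations of \(e\) and \(\gamma\).
\item Suppose that none of the four edges \(e_i^\pm\) of a gate lies in \(I\).
Then \(\sC_I\) is quasi-isomorphic to a shift of the complex in which this copy of \(\sR\) is replaced by the identity diagram, linearly over all variables except the one of its gate edge.
Moreover, \(u_{e_1^+}-u_{e_1^-}\) annihilates \(\HH(\sC_I)\), if both edges are oriented away from \(o_1\).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The edge \(e\) and a path in \(G'\setminus I\) form a simple closed curve. Replace the complexes in all boxes other than \(e\) by their terms.
The terms of \(\sQ\) and \(\sR\) are split, so the curve meets the diagram only in the box \(e\).
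Hence the two top ends of this box are joined to each other, and capped \(\sP\) is contractible.

(2) After replacing \(\sQ\) by a term, the diagram contains the composite \(\sP\cdot\sR\cdot\sU\) or its reverse, with \(\sP\) and \(\sU\) placed on the same two strands.
As a complex of bimodules it is quasi-isomorphic to a shift of \(\sP\cdot\sU\simeq0\).
It is also a bounded below complex of injective bimodules. Thus it is contractible.

(3) The curve \(\gamma\) divides the sphere into two disks. It passes only through boxes with split terms, so every circle of every term of \(\sC_I\) lies in one of the disks.
Choose a disk without the base point. Use \(\sA_\tau\) for the circles in this disk and \(\sA\) for the other circles.
The differential of \(\sP\) still squares to zero over \(\sA_\tau\), and for \(\sQ\) and \(\sR\) we use the lifts of section~\ref{sec:operator}.
We get a lift \(d(\tau)\) of the differential to the free module \(\sC_I[\tau]\). By \eqref{eq:curvQ} and \eqref{eq:curvR} only the boxes on \(\gamma\) contribute to its square:
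\[
d(\tau)^2\equiv\pm\tau\sum_{e\in\gamma}\pm u_e\pmod{\tau^2}.
\]
The coefficient of \(\tau\) in \(d(\tau)\) is therefore a null-homotopy of our form.

(4) Replace the complexes in all other boxes by their terms. The four bands \(e_i^\pm\) contain \(\sU\), so the eight ends of our box are closed by four small arcs.
The module determined by the outside of the box is then projective over \(H^e\), and tensoring with it preserves the quasi-isomorphism from a shift of \(H\) to \(\sR\).
In the new diagram the edges \(e_1^+,e_1^-\) form a cycle, and the argument of (3) applies to this cycle.
\end{proof}

\subsection{The support}

\begin{proposition}\label{prp:support}
\begin{enumerate}
\item If the support of some \(\calH^\delta\) meets \(X_I\), then \(I=\partial S\cup J\), where \(S\) is a set of spins and \(J\) is a set of edges with both ends in \(S\).
\item On \(X_\emptyset\) all sheaves \(\calH^\delta\) are \(\calO_Z\)-modules, and at least one of them has positive rank.
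\item If a nonempty set \(S\) of spins induces a tree in \(\Lambda\), then \(\dim\bigl(\supp(\calH^\delta)\cap X_{\partial S}\bigr)<g\).
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{eq:supp} the complex \(\sC_I\) is not acyclic.
Call a vertex of \(G'\) grounded if it lies in the component of \(G'\setminus I\) that contains the ground vertices.
By lemma~\ref{lem:local}(1) no edge of \(I\) joins two grounded vertices.
If \(v^+\) is grounded, then \(e_1^+\notin I\), so \(e_1^-\notin I\) by lemma~\ref{lem:local}(2), and \(v^-\) is grounded. The converse holds as well.
Thus the vertices that are not grounded come from a set \(S\) of spins. The set \(I\) contains \(\partial S\) and contains no edge with both ends outside \(S\).

(2) The linear forms of lemma~\ref{lem:local}(3) cut out the differences of functions on the vertices of \(G'\).
The forms of lemma~\ref{lem:local}(4) impose \(w(v^+)=w(v^-)\). Together they generate the ideal of \(Z\).

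Now remove all copies of \(\sR\) by lemma~\ref{lem:local}(4). We get a finite complex of free modules of finite rank over \(\QQ[u_e:e\in E]\).
The projection of \(Z\) to \(\Aff^E\) is injective, so it is enough to show that the fiber of this complex at each rational point of \(Z\) has nonzero homology.

Introduce a variable \(x_f\) for each face \(f\) of \(G\), and let \(\calO_0\) be the local ring of \(\QQ[x_f]\) at the origin.
The differential of \(\sQ\) in the box \(e\) is a matrix factorization of \(u_e(x_{f'}^2-x_{f''}^2)\), where \(f',f''\) are the faces on the left and on the right of \(e\).
At a point of \(Z\) these expressions add up to zero, because the signed sum of the \(u_e\) around any face vanishes.
Hence the tensor product of the factorizations is a two-periodic complex \(M\) of finite free \(\calO_0\)-modules.
The fiber in question is the quotient of \(M\) by the regular sequence \((x_f^2)\), with one of the squares replaced by \(x_f\) in the reduced theory.
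The differential of \(M\) vanishes modulo the maximal ideal, which is generated by a regular sequence, so \(M\) is not acyclic.
By the Nakayama lemma this remains true after dividing by the elements of our sequence one at a time.

(3) Consider a point in the support of \(\HH(\sC_{\partial S})\).
By lemma~\ref{lem:local}(3),(4), its coordinates on the edges with both ends outside \(S\) are the differences of a function on the vertices of \(G\) outside \(S\).
They depend on \(g-|S|\) parameters. The remaining coordinates belong to the \(|S|-1\) edges of the tree.
\end{proof}

\section{Link homology and sections}
\label{sec:homology}

\subsection{Admissible networks}
\label{sec:admissible}

Choose integers \(k_e\), \(e\in E\), and write \(k(I)=\sum_{e\in I}k_e\).
An {\it admissible network} is a network with such weights, a positive integer \(K\), and a nonempty family of nonempty sets of spins \(S_\omega\), \(\omega\in\Omega\), subject to two conditions.
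Each \(S_\omega\) induces a tree in \(\Lambda\), and
\begin{equation}\label{eq:adm}
k(\partial S\cup J)\ge K
\end{equation}
for all pairs \((S,J)\) as in proposition~\ref{prp:support}(1) other than \((\emptyset,\emptyset)\) and \((S_\omega,\emptyset)\).
We put \(\one_\omega=\one_{S_\omega}\) and \(d_\omega=k(\partial S_\omega)\).

For \(m\ge1\) let \(L_m\) be the knot with \(2mk_e+\ep_e\) half twists in the band \(e\) and with \(mN\) full twists in every four strand box, where \(N=2K+2\sum_e|k_e|\).
These knots have the form \(L(m\vec n)\) for a twist family.
We normalize their complexes by using \(\sT_{2mk_e+\ep_e}\) and the shift of theorem~\ref{thm:roz}, and we let \(\calP_m\) be the resulting Poincar\'e polynomial.
It differs from \(\Kh(L_m)\) by a monomial whose exponents are affine functions of \(m\) with rational coefficients.

Let \(\calL\) be the tensor product of the sheaves \(\calO(k_e)\) on the factors of \(X\).
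By proposition~\ref{prp:P1}(1) the hypercohomology \(\mathbb H(X,\calF\otimes\calL^m)\) is the homology of the diagram with \(\sT_{2mk_e+\ep_e}\) and \(\sR\) in its boxes.
The complex \(\sT_{2mk_e+\ep_e}\) lies in homological degrees \(\ge-2m|k_e|\), so theorem~\ref{thm:roz} gives

\begin{proposition}\label{prp:compare}
In homological degrees less than \(2Km-1\), the normalized Khovanov homology of \(L_m\) is isomorphic to \(\mathbb H(X,\calF\otimes\calL^m)\).
\end{proposition}

\subsection{Removing the heavy cells}

Consider the open sets
\[
\calU_\omega=\{u\in X\ :\ u_e\neq\infty\text{ for }e\notin\partial S_\omega\},\qquad \calU=\bigcup_\omega\calU_\omega .
\]
We call a coherent sheaf {\it allowed} if every cell \(X_I\) that meets its support either lies in \(\calU\) or has \(k(I)\ge K\).
The sheaves \(\calH^\delta\) are allowed by \eqref{eq:adm}.

\begin{lemma}\label{lem:window}
Let \(\calG\) be an allowed sheaf.
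\begin{enumerate}
\item For large \(m\) the restriction \(\HH^*(X,\calG\otimes\calL^m)\to\HH^*(\calU,\calG\otimes\calL^m)\) is bijective in weights \(\le(K-1)m\).
\item If \(\dim(\supp(\calG)\cap\calU)<g\), then the part of \(\HH^*(X,\calG\otimes\calL^m)\) in these weights has total dimension \(O(m^{g-1})\).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Add the missing cells \(X_I\) to \(\calU\) one at a time, in the order of increasing \(|I|\). At each step the union is open and the new cell is closed in it.
So it suffices to show that the local cohomology of \(\calG\otimes\calL^m\) along \(X_I\) vanishes in our weights. This is clear if \(X_I\) misses the support.
Otherwise \(k(I)\ge K\), and we compute on the affine chart with the coordinates \(u_e^{-1}\), \(e\in I\), and \(u_e\), \(e\notin I\).
The local cohomology of its coordinate ring is spanned by monomials in the \(u_e\) with nonnegative exponents.
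Using a finite resolution by finitely generated graded projective modules, we see that the weights in the local cohomology of \(\calG\) are bounded below.
On this chart \(\calL^m\) is generated by \(\prod_{e\in I}u_e^{mk_e}\), so tensoring with it raises all weights by \(mk(I)\ge mK\).

(2) By (1) we may divide \(\calG\) by the subsheaf of sections supported outside \(\calU\). Then \(\dim\supp(\calG)<g\).
Extend \(\calG\) to a graded coherent sheaf on \((\PP^1)^{E'}\) whose support is the closure of \(\supp(\calG)\).
Extend \(\calL\) by giving the gate edges weights so large that \(k(I)\ge K\) whenever \(I\) contains a gate edge.
The proof of (1) applies to \((\PP^1)^{E'}\), so we may compute on this projective variety.
There \(\dim\HH^i(\calG\otimes\calL^m)=O(m^{\dim\supp(\calG)})\) for any line bundle \cite[Example 1.2.33]{Laz}.
\end{proof}

\subsection{Proof of theorem~\ref{thm:sections}}

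Suppose that \(\partial S\cup J\subset\partial S_\omega\).
Every spin outside \(S_\omega\) is joined to a ground vertex by a field edge which is not in \(\partial S_\omega\), so \(S\subset S_\omega\).
Since \(S_\omega\) is connected, \(S\) is empty or equal to \(S_\omega\), and \(J\) is empty.
Hence inside \(\calU\) the sheaves \(\calH^\delta\) are supported on \(Z\) and on the cells \(X_{\partial S_\omega}\).
By proposition~\ref{prp:support}(3), lemma~\ref{lem:window}(2) applies to every coherent sheaf which is supported in some \(\supp(\calH^\delta)\) and vanishes at the generic point of \(Z\).
We call such sheaves negligible.

Let \(\delta_1\) be the least \(\delta\) with \(\calH^\delta\ne0\), and let \(\delta_0\) be the least \(\delta\) for which \(\calH^\delta\) has positive rank on \(Z\).
If \(\delta\le\delta_0\), \(j\le(K-1)m\) and \(m\) is large, the homological degree \(\delta+2j\) is in the range of proposition~\ref{prp:compare}.
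The sheaves \(\calH^\delta\), \(\delta<\delta_0\), are negligible. The spectral sequence
\[
\HH^i(X,\calH^\delta\otimes\calL^m)\Longrightarrow\mathbb H^{i+\delta}(X,\calF\otimes\calL^m)
\]
now gives the first two claims of the theorem, and also
\[
\bigl\|\calP_{m,\delta_0}-\dim_\zeta\HH^0(X,\calH^{\delta_0}\otimes\calL^m)\bigr\|_m=O(m^{g-1}).
\]

Let \(Y\) be the closure of \(Z\) in \(X\). It lies in the support of \(\calH^{\delta_0}\), so \(\calO_Y\) is allowed.
Choose homogeneous sections of \(\calH^{\delta_0}\) over \(X_\emptyset\) which form a basis at the generic point of \(Z\).
Let \(\rho=\sum_i\zeta^{j_i}\) record their weights, and put \(\calG=\bigoplus_i\zeta^{j_i}\calO_Y\).
The sections define a map \(\psi:\calG\to\calH^{\delta_0}\) over \(X_\emptyset\).
Let \(\calG'\subset\calG\oplus\calH^{\delta_0}\) be the coherent subsheaf of sections whose restriction to \(X_\emptyset\) lies in the graph of \(\psi\).
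Both projections of \(\calG'\) have negligible kernels and cokernels. Thus in the last estimate we may replace \(\calH^{\delta_0}\) by \(\calG\).
By lemma~\ref{lem:window}(1) it remains to prove that
\[
\HH^0(Y\cap\calU,\calL^m)=\calV_m .
\]

Fix \(\omega\) and an edge \(e_0\in\partial S_\omega\), and put \(Z'=Z/\QQ\one_\omega\).
The edges of \(E'\setminus\partial S_\omega\) connect \(S_\omega\), and they connect its complement. So their coordinates span the dual space of \(Z'\).
For \(e\in\partial S_\omega\) the coordinate \(u_e\) on \(Z\) is \(\pm u_{e_0}\) plus a linear form on \(Z'\).
Hence the embedding of \(Z\cong\Aff^1\times Z'\) extends to a closed embedding of \(\PP^1\times Z'\) in \(\calU_\omega\), with image \(Y\cap\calU_\omega\).
Each divisor \(u_e=\infty\), \(e\in\partial S_\omega\), pulls back to \(\{\infty\}\times Z'\).
Therefore the sections of \(\calL^m\) on \(Y\cap\calU_\omega\) are the polynomials \(f\) on \(Z\) with \(\deg_\omega f\le mk(\partial S_\omega)\).
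The intersection of these spaces is \(\calV_m\). \qed

\subsection{Pretzel case}

As an illustration, let \(\Lambda\) be a single edge. Then \(G\) is a triangle, there are no gates, and the \(L_m\) are pretzel knots.
Give the field edges the weights \(a,b\) and the remaining edge the weight \(-c\), where \(a,b>c>0\).
The three nonempty sets of spins and \(K=a+b-c\) make this network admissible, and
\[
\dim_\zeta\calV_m=\frac{(1-\zeta^{(a-c)m+1})(1-\zeta^{(b-c)m+1})}{(1-\zeta)^2}.
\]
The parameter \(c\) enters both factors. This is the doubling of frequency observed in the exceptional chambers of \cite{AMP19}.

\section{Explicit construction}
\label{sec:explicit}

We now build an admissible network in three steps: a configuration of points with an irrational threshold, a version of it given by sets, and a planar realization of these sets.

\subsection{Ten points on a cubic}

Let
\[
p_i=(1,i,i^3)\in\QQ^3,\quad i=1,\dots,10,\qquad \vec a=(6,8,8,8,8,8,8,8,8,10),\qquad \alpha=12-\tfrac1{\sqrt5}.
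\]
For \(\vec b\in\ZZ_{\ge0}^{10}\) let \(V(\vec b)\) be the graded space of polynomials on \(\QQ^3\) that have degree at most \(b_i\) in the direction \(p_i\) for all \(i\).
A form of degree \(j\) lies in \(V(\vec b)\) exactly when its multiplicity at each point \(p_i\in\PP^2\) is at least \(j-b_i\).
The following computation is standard in the theory of anticanonical rational surfaces; compare \cite{Fri}.

\begin{lemma}\label{lem:ten}
\begin{enumerate}
\item If \(b_i\ge ma_i\) for all \(i\), then the degrees in \(V(\vec b)\) are at most \(m\alpha+\frac12\sum_i(b_i-ma_i)\).
\item For every \(\eta>0\) some \(V(m\vec a)\), \(m\ge1\), contains a nonzero form of degree greater than \((\alpha-\eta)m\).
\end{enumerate}
\end{lemma}

\begin{proof}
We may work over \(\CC\). Blow up the ten points. Let \(\ell\) be the class of a line, let \(\Delta_i\) be the exceptional curves, and let \(\Sigma=3\ell-\sum\Delta_i\) be the strict transform of the cuspidal cubic parametrized by \((1,\theta,\theta^3)\).
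It is anticanonical and \(\Sigma^2=-1\).

Let \(\Gamma\ne\Sigma\) be an irreducible curve. We claim that \(\Gamma\cdot\Sigma\ge1\).
Otherwise \(\Gamma\) is the strict transform of a plane curve \(f=0\) of degree \(n\ge1\) which meets the cubic only in the points \(p_i\).
The polynomial \(f(1,\theta,\theta^3)\) then has degree \(3n\), and its roots lie among \(1,\dots,10\).
But it has no term \(\theta^{3n-1}\), so its roots add up to zero, a contradiction.

By adjunction \(\Gamma^2\ge-1\). Hence the effective class \(\Gamma'=\Gamma+(\Gamma\cdot\Sigma)\Sigma\) satisfies \(\Gamma'^2=\Gamma^2+(\Gamma\cdot\Sigma)^2\ge0\). Put
\[
\Theta=4\sqrt5\,\ell-\sum_in_i\Delta_i,\qquad n_i=8-a_i+\tfrac6{\sqrt5}.
\]
We have
\[
0<n_i<4\sqrt5,\qquad \sum n_i=12\sqrt5,\qquad\sum n_i^2=80,\qquad\sum n_ia_i=8\sqrt5\,\alpha .
\]
So \(\Theta^2=\Theta\cdot\Sigma=0\). Both \(\Theta\) and \(\Gamma'\) lie in the closed positive cone, hence \(\Theta\cdot\Gamma=\Theta\cdot\Gamma'\ge0\), and \(\Theta\) is nef.
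If \(V(\vec b)\) contains a nonzero form of degree \(j\), we get \(4\sqrt5\,j\ge\sum n_i(j-b_i)\), that is,
\[
j\le\sum_i\frac{n_i}{8\sqrt5}\,b_i=m\alpha+\sum_i\frac{n_i}{8\sqrt5}(b_i-ma_i).
\]
This proves (1).

Now take a rational number \(j\) with \(80/7<j<\alpha\), and write
\[
j\ell-\sum_i(j-a_i)\Delta_i=\Theta_j+(7j-80)\Sigma .
\]
One computes \(\Theta_j\cdot\ell=240-20j>0\) and \(\Theta_j^2=40\bigl((12-j)^2-\frac15\bigr)>0\).
By Riemann--Roch a multiple of \(\Theta_j\) is effective. So is a multiple of the left side, which proves (2).
\end{proof}

\subsection{Three partitions}
\label{sec:partitions}

Let \(\Omega=\{1,\dots,10\}\times\ZZ/4096\). We define three partitions of \(\Omega\).
The {\it \(A\)-blocks} are the pairs \(\{(i,2\nu),(i,2\nu+1)\}\), and the {\it \(B\)-blocks} are the pairs \(\{(i,2\nu+1),(i,2\nu+2)\}\).
Next, choose disjoint sets \(C_0,C_1,C_3\) of elements \((i,\nu)\) with \(4\mid\nu\), such that \(C_l\) has exactly \(i^l\) elements with the first coordinate \(i\).
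This is possible because \(1+i+i^3\le1024\).
The {\it \(C\)-blocks} are these three sets, their shifts by \(\nu\mapsto\nu+1\), and the \(A\)-blocks disjoint from all of them.
Blocks of different types are regarded as distinct. We need two properties:
\begin{enumerate}
\item[(B1)] An \(A\)-block and a \(B\)-block have at most one common element. If they have one, then every \(C\)-block that meets both of them contains it.
\item[(B2)] A function \(\lambda\) on \(\Omega\) has sum zero on every block if and only if \(\lambda(i,\nu)=(-1)^\nu\lambda_i\) with \(\sum\lambda_ip_i=0\).
\end{enumerate}
The first holds because no \(C\)-block contains both \((i,\nu-1)\) and \((i,\nu+1)\). The second is immediate from the definitions.

Let \(W\) be the quotient of \(\QQ^\Omega\) by the functions in (B2), and let \(r=\dim W\). Put
\[
d_{(i,0)}=a_i+8190,\qquad d_{(i,\nu)}=2\quad(\nu\ne0),\qquad\beta=\alpha+81900 .
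\]
Let \(V_m\) be the space of polynomials on \(W\) that have degree at most \(md_\omega\) along the image of the basis vector \(\omega\), for all \(\omega\in\Omega\).

\begin{proposition}\label{prp:threshold}
All degrees in \(V_m\) are at most \(\beta m\). For every \(\eta>0\) there is \(c>0\) such that for large \(m\) the part of \(V_m\) in degrees \(\ge(\beta-\eta)m\) has dimension at least \(cm^r\).
\end{proposition}

\begin{proof}
Let \(z_\omega\) be the coordinates on \(\QQ^\Omega\), and put \(\partial_i=\sum_\nu(-1)^\nu\partial/\partial z_{(i,\nu)}\).
Then \(V_m\) is the subspace of \(\bigotimes_\omega\QQ[z_\omega]_{\le md_\omega}\) killed by all \(\sum\lambda_i\partial_i\) with \(\sum\lambda_ip_i=0\).
The space \(V(\vec b)\) has the same description inside \(\bigotimes_i\QQ[z_i]_{\le b_i}\), with \(\partial_i=\partial/\partial z_i\).

The derivative on \(\QQ[z]_{\le d}\) is the lowering operator of an irreducible \(\mathfrak{sl}_2\)-module.
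By the Clebsch--Gordan rule, the graded \(\QQ[\partial_i]\)-module \(\bigotimes_\nu\QQ[z_{(i,\nu)}]_{\le md_{(i,\nu)}}\) is a direct sum of modules \(\QQ[z_i]_{\le b_i}\) with the degrees raised by \(l_i\), where
\[
b_i=ma_i+2(8190\,m-l_i),\qquad 0\le l_i\le8190\,m,
\]
and the value \(l_i=8190\,m\) occurs. So \(V_m\) is a direct sum of spaces \(V(\vec b)\) with the degrees raised by \(\sum l_i\).
Lemma~\ref{lem:ten}(1) gives the first claim.

By lemma~\ref{lem:ten}(2), for any small \(\eta'>0\) some \(V_{m_0}\) contains a nonzero form \(f\) of degree greater than \((\beta-\eta')m_0\).
Since all \(d_\omega\ge1\), the product of \(f^{\lfloor(1-\eta')m/m_0\rfloor}\) with any polynomial of degree at most \(\eta'm\) lies in \(V_m\).
For small enough \(\eta'\) these products give the second claim.
\end{proof}

\subsection{Planar realization}

The function \(S\mapsto k(\partial S)\) is the energy of a planar Ising model with an external field.
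The use of ground states of such models to encode combinatorial problems goes back to Barahona \cite{Bar}.
The drawing in the proof below is modeled on a construction of string graphs by Pach and T\'oth \cite{PT}.

\begin{proposition}\label{prp:planar}
For every \(K\ge1\) there is an admissible network with this \(K\), and with the set \(\Omega\) and the numbers \(d_\omega\) of section~\ref{sec:partitions}, such that the linear relations between the vectors \(\one_\omega\) are exactly the functions in {\rm(B2)}.
\end{proposition}

\begin{proof}
By a {\it model} we mean a connected graph, sets of vertices \(S_\omega\), and a function
\[
\Phi(s)=\sum_vh_vs_v+\sum_{\text{edges }vw}c_{vw}s_vs_w,\qquad s_v\in\{0,1\},
\]
with integer coefficients and all \(c_{vw}\neq0\), such that:
\begin{enumerate}
\item[(M1)] \(\Phi\ge0\), and the zeros of \(\Phi\) are \(0\) and the vectors \(\one_{S_\omega}\).
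\item[(M2)] Each \(S_\omega\) induces a tree, and \(c_{vw}<0\) on its edges. One edge of this tree, called special, lies in none of the other trees.
\item[(M3)] The linear relations between the vectors \(\one_{S_\omega}\) are the functions in (B2).
\end{enumerate}

{\it The first model.} Take the blocks as vertices, let \(S_\omega\) consist of the three blocks containing \(\omega\), and put
\[
\Phi=\Bigl(\sum_As_A-\sum_Bs_B\Bigr)^2+\Bigl(\sum_Bs_B-\sum_Cs_C\Bigr)^2+3\sum_{v\cap w=\emptyset}s_vs_w ,
\]
where the last sum is over unordered pairs of disjoint blocks and \(s_v^2=s_v\).
A zero of \(\Phi\) other than \(0\) selects one block of each type, and these blocks meet pairwise. So (M1) follows from (B1).
The coefficient \(c_{vw}\) is positive for disjoint blocks. For blocks that meet it is \(-2\) for the types \(AB\) and \(BC\), and zero for the type \(AC\).
Thus \(S_\omega\) induces a path \(A-B-C\), and by (B1) we may take \(AB\) as the special edge. Condition (M3) is (B2).

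{\it Subdivision.} Replace an edge \(vw\) by a path \(v-v'-w\), and the term \(c\,s_vs_w\) by
\[
c\,s_{v'}s_w+(|c|+1)(s_v-s_{v'})^2 .
\]
The value of \(\Phi\) is unchanged if \(s_{v'}=s_v\), and increases otherwise. We call \(v'\) a copy of \(v\) and add it to the sets \(S_\omega\) that contain \(v\).
Each such tree is subdivided or gets a new leaf, so we again have a model.

{\it Crossing.} Suppose that \(\Phi\) contains the terms \(M(s_a-s_{a'})^2\) and \(M'(s_b-s_{b'})^2\), with \(M,M'>0\), and that they account for all edges between these four vertices.
Suppose also that \(s_a=s_{a'}\), \(s_b=s_{b'}\) and \(s_as_b=0\) at all zeros of \(\Phi\). Add a vertex \(o\) and replace the two terms by
\[
(M+M'+1)\bigl((s_o-s_a-s_b)^2+(s_o-s_b-s_{a'})^2+(s_o-s_{a'}-s_{b'})^2\bigr).
\]
The bracket vanishes exactly when \(s_a=s_{a'}\), \(s_b=s_{b'}\) and \(s_o=s_a+s_b\). In that case \(\Phi\) is unchanged, and otherwise it increases.
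At the zeros the new coordinate \(s_o\) is a linear function of the old ones. A tree that contained \(aa'\) or \(bb'\) now has this edge subdivided by \(o\).
So we again have a model. The new edges are the path \(a-b-a'-b'\) and the four edges from \(o\).
If \(aa'\) and \(bb'\) were short segments crossing each other, the new edges can be drawn near them without crossings.

{\it Drawing.} Place the three types of vertices of the first model in three disjoint round disks, joined pairwise by disjoint strips.
Edges between different types run parallel to each other through the strips. Inside the disks all edges are straight segments in general position.
Cut each edge into two halves at a point which is not a crossing, inside the strip if the edge passes through one, and assign each half to its endpoint.
Two halves can cross only if they belong to distinct blocks of the same type, and such blocks never lie in the same \(S_\omega\).
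Subdivide each half by copies of its block, placed just before and just after every crossing, and then remove all crossings as above.
This gives a plane model. Finally, subdivide once each edge outside a spanning tree and declare these new vertices to be the gates. We obtain a network \(\Lambda\).

{\it Weights.} For an edge \(vw\) of \(\Lambda\) put \(k_{vw}=-Kc_{vw}\) if \(c_{vw}<0\), and \(k_{vw}=-2Kc_{vw}\) if \(c_{vw}>0\).
Then subtract the integer \(d_\omega/2\) from the weight of the special edge of each \(S_\omega\).
Give the edges \(e_i^\pm\) weight zero, and give the field edge at \(v\) the weight \(2Kh_v-\sum_wk_{vw}\). With these choices
\[
k(\partial S\cup J)=2K\sum_{v\in S}h_v-2\sum_{vw\subset S}k_{vw}+k(J)\ \ge\ 2K\,\Phi(\one_S)+K\cdot\#\{vw\in J:c_{vw}<0\}.
\]
By (M1) and (M2) this implies \eqref{eq:adm}. For \(S=S_\omega\) and \(J=\emptyset\) the middle expression is \(2K\Phi(\one_{S_\omega})+d_\omega=d_\omega\).
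\end{proof}

\section{Asymptotics and failure of evolution}
\label{sec:failure}

\subsection{Proof of theorem~\ref{thm:main}}

Take the network of proposition~\ref{prp:planar} with \(K>\beta+2\), and let \(L_m\) be its knots.
The span of the vectors \(\one_\omega\) in \(Z\) is \(W\). Choosing a complement to it, we get
\[
\dim_\zeta\calV_m=(1-\zeta)^{r-g}\,\dim_\zeta V_m .
\]
Thus theorem~\ref{thm:sections} says that
\begin{equation}\label{eq:row}
\calP_{m,\delta_0}=\rho\,(1-\zeta)^{r-g}\dim_\zeta V_m+\mathrm{Err}_m,\qquad\|\mathrm{Err}_m\|_m=O(m^{g-1}).
\end{equation}

We claim that for every \(D\ne0\) the polynomial \(D\calP_m\) has a monomial \(t^\delta\zeta^j\) with \(\delta=o(m)\) and \(j=\beta m+o(m)\).
This proves the theorem, with \(\xi\) equal to the sum of \((4\beta,2\beta)\) and a rational vector that comes from the normalization of \(\calP_m\).

Suppose that the claim fails. After multiplication by a power of \(t^{1/2}\) we can write \(D=\sum_{i\ge0}t^{i/2}D_i(\zeta)\) with \(D_i\in\CC[\zeta^{\pm1/4}]\) and \(D_0\ne0\).
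There are \(0<\eta<1/4\) and an infinite set of \(m\) for which the polynomials
\[
\sum_iD_i\,\calP_{m,\delta-i/2},\qquad\delta_1\le\delta\le\delta_0,
\]
have no terms \(\zeta^j\) with \(|j-\beta m|<4\eta m\). From now on \(m\) is large and lies in this set.
The diagonals \(\calP_{m,\delta}\) with \(\delta<\delta_1\) have no terms in this interval either.
Multiplication by a fixed polynomial moves exponents by a bounded amount. So induction on \(\delta\) shows that, with \(B=D_0^{2(\delta_0-\delta_1)+1}\),
\begin{equation}\label{eq:gap}
B\,(1-\zeta)^{g-r}\,\calP_{m,\delta_0}\ \text{ has no terms \(\zeta^j\) with }|j-\beta m|<3\eta m .
\end{equation}

For a smooth function \(\varphi\) with compact support put \(\langle\sum f_j\zeta^j,\varphi\rangle_m=\sum f_j\varphi(j/m)\).
If a finite sum \(\sum_sb_s\zeta^s\) vanishes to order exactly \(n\) at \(\zeta=1\), then Taylor's formula gives, uniformly in \(x\),
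\begin{equation}\label{eq:taylor}
\sum_sb_s\,\varphi(x+s/m)=c\,m^{-n}\varphi^{(n)}(x)+O(m^{-n-1}),\qquad c\neq0 .
\end{equation}
Let \(n\) be the order of \(B\) at \(\zeta=1\). Choose \(\varphi\) supported in \((\beta-2\eta,\beta+2\eta)\) such that \(\varphi^{(n)}\ge0\) on \((-\infty,\beta]\) and \(\varphi^{(n)}\ge1\) on \([\beta-\eta,\beta]\).
To do so, integrate a bump function \(n\) times from the left and cut the result off to the right of \(\beta\).

By \eqref{eq:row} and \eqref{eq:gap},
\[
\bigl\langle B\rho\,\dim_\zeta V_m,\varphi\bigr\rangle_m=-\bigl\langle B(1-\zeta)^{g-r}\,\mathrm{Err}_m,\varphi\bigr\rangle_m .
\]
By \eqref{eq:taylor} the right side is \(O(m^{g-1}\cdot m^{-n-g+r})=O(m^{r-n-1})\).
Since \(\rho(1)>0\) and \(\dim V_m=O(m^r)\), the left side is
\[
c\,m^{-n}\bigl\langle\dim_\zeta V_m,\varphi^{(n)}\bigr\rangle_m+O(m^{r-n-1}),\qquad c\ne0 .
\]
Hence \(\langle\dim_\zeta V_m,\varphi^{(n)}\rangle_m=O(m^{r-1})\).
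But by proposition~\ref{prp:threshold} and the choice of \(\varphi\), this number is at least a positive multiple of \(m^r\). This contradiction proves the theorem. \qed

\subsection{Recurrences}

To treat arbitrary recurrences we need a crude bound on the size of the homology.

\begin{lemma}\label{lem:growth}
The total dimension of the Khovanov homology of \(L_m\) is bounded by a polynomial in \(m\).
\end{lemma}

\begin{proof}
The complex \(\sT_a\) has \(|a|+1\) terms, so it is enough to consider the full twist \(F\) on four strands.
One vertex of its cube of resolutions is the identity diagram, and every other vertex has a cup at its top.
Up to framing, \(F^n\) composed with a cup is isotopic to the cup composed with \(n\) full twists on two strands, and the complex of the latter reduces to \(O(n)\) terms.
So if the complex of \(F^n\) reduces to \(N_n\) terms, then that of \(F^{n+1}\) reduces to \(N_n+O(n)\) terms. Thus \(N_n=O(n^2)\).
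\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:main}]
(1) Let \(D\) be a common denominator of the coefficients of an evolution formula in \(m\).
After multiplication by \(D\), its support lies within a bounded distance from the points \(m\xi_i\), where the \(\xi_i\in\QQ^2\) are the exponents of the eigenvalues.
As \(\xi\notin\QQ^2\), theorem~\ref{thm:main} shows that the formula differs from \(\Kh(L_m)\) for all large \(m\).
If \(\ZZ^s\) were a finite union of sets with formulas \eqref{eq:evol}, one of these sets would contain infinitely many of the points \(m\vec n\), which is impossible.

(2) Suppose that \(\Kh(L_{m_0+nm_1})\) satisfies such a recurrence for large \(n\). Then its generating series in \(z\) is rational over \(\QQ(q,t)\).
By Fatou's lemma for the factorial ring \(\ZZ[q^{\pm1},t^{\pm1}]\), its reduced denominator \(B\) can be taken in \(\ZZ[q^{\pm1},t^{\pm1}][z]\) with \(B|_{z=0}=1\).
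By lemma~\ref{lem:growth} the series converges for \(|q|=|t|=1\), \(|z|<1\).
So for almost all such \(q,t\) the polynomial \(B\) has no zeros with \(|z|<1\), and by Jensen's formula its Mahler measure is one.
By Boyd's theorem \cite{Boyd}, an integer Laurent polynomial of Mahler measure one is, up to a sign and a monomial, a product of cyclotomic polynomials evaluated at monomials.
Hence every characteristic root of the minimal recurrence has a power which is a monomial in \(q,t\).
On a smaller arithmetic progression \(\Kh(L_m)\) is therefore eventually a sum of powers of monomials with coefficients in \(\QQ(q,t)[m]\).
Their exponents grow with \(m\) at rational rates, and we get a contradiction as in (1).
\end{proof}

\subsection{Questions}

The gates were used to keep all ground vertices in one component in proposition~\ref{prp:support}(1). This is what provides the external field in proposition~\ref{prp:planar}.
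Our weights also have both signs. So the following special cases are not decided by this paper.

\smallskip
{\bf Question:} Does evolution hold on finitely many chambers if all boxes have two strands? Does it hold if all twists have the same handedness?
\smallskip

We made no attempt to keep the network small. It would be interesting to know the least number of boxes for which evolution fails.

\end{document}
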